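# Joining New Foundations and ∈-Determinacy: Models of NF without Infinite Well-Founded Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

Well-foundedness and ∈-determinacy are two ways of asking that a descent along the membership relation comes to an end. In Quine's set theory NF the first cannot hold of all sets, and Forster proposed the second as a substitute. To our knowledge, it has remained open whether NF is consistent with ∈-determinacy, and whether it proves that there is an infinite well-founded set. We settle both questions, phrasing the argument in terms of two-sided approximations like those that Cramer, Pollaci and Bogaerts introduced in epistemic logic. Every model of NF yields a model with the same stratified theory in which every ∈-game is determined, every well-founded set is hereditarily finite, and the universe is the only infinite transitive set. Moreover, there is an ω-model with these properties, so the answers persist under the Axiom of Counting. Finally, we show that ordinary permutation models cannot establish ∈-determinacy, and we give a counterexample to a conjecture on unstratified universal-existential sentences.

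## 1 Introduction

A set theory with a universal set $V$ has to give up the Axiom of Foundation, because $V\in V$. It need not give up the intuition that taking a set apart comes to an end. Consider two players who are handed a set $x$. The first picks a member of $x$, the second picks a member of that member, and so on. A player who cannot move loses. If $x=V$, the first player wins at once by picking $\emptyset$, although $V$ is ill-founded. If $x=\{x\}$, nobody ever wins.

We study two notions in Quine's (1937) New Foundations, namely **∈-determinacy** and **well-foundedness**. The principle of *∈-determinacy* says that, for every $x$, one of the players has a winning strategy. Forster (1995; 2001) put it forward as a replacement for Foundation. A set is *well-founded* if it belongs to every set $F$ with $\mathcal P(F)\subseteq F$. NF proves Infinity (Specker 1953), but the infinite sets it supplies, such as $V$ and the Frege natural numbers, are ill-founded.

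This raises two questions. Is NF consistent with ∈-determinacy? Does NF prove that there is an infinite well-founded set? The consistency proof for NF (Holmes and Wilshaw 2015) does not by itself answer them, because it controls stratified sentences and these statements are unstratified.

At first sight the game is easy to analyse. Write $b(x)=\{y: y\cap x\neq\emptyset\}$.

**Definition 1** (Winning positions, first attempt). $\mathrm{Win}$ and $\mathrm{Lose}$ are the least sets with $\mathrm{Win}=b(\mathrm{Lose})$ and $\mathrm{Lose}=\mathcal P(\mathrm{Win})$.

NF does not license this recursion, since it is unstratified. What NF does provide is each finite stage:
$$\mathrm{Win}_0=\mathrm{Lose}_0=\emptyset,\qquad \mathrm{Win}_{k+1}=b(\mathrm{Lose}_k),\qquad \mathrm{Lose}_{k+1}=\mathcal P(\mathrm{Win}_k).$$
Two difficulties arise. First, comprehension offers no way to continue these stages into the transfinite. Second, no stage classifies all sets, so by compactness some models contain sets that escape every stage.

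Cramer, Pollaci and Bogaerts (2023) met a related problem when approximating what an agent knows. Their *biworlds* record both what may be possible and what may be impossible. The overlap of the two records measures what is still undecided, and a three-valued valuation becomes two-valued at sufficient depth. We borrow this vocabulary to describe classes in NF. The overlap cannot be made empty here, so we make it *invisible*. We build a model in which, from far enough above, no monotone stratified formula can tell whether the overlap is counted in or out.

Section 2 defines our approximations and their valuation. Section 3 constructs the model, and Section 4 derives its properties. These include the following two (see Theorem 3 for the full list):

- Every set belongs to $\mathrm{Win}_k$ or $\mathrm{Lose}_k$ for some $k$.
- The well-founded sets form a copy of the hereditarily finite sets.

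Section 5 shows that the usual permutation method cannot give ∈-determinacy. Section 6 discusses related work, and Section 7 concludes.

## 2 Construction of Bisets

Our metatheory is ZFC, and $k,n,d$ range over its natural numbers. A *class* is an arbitrary subset of the domain of a model. We identify a set of the model with the class of its members when no confusion can arise. An *ω-model* is a model in which every natural number is the set of all $k$-element sets for some $k$.

A *stratification* of a formula assigns an integer *level* $t(x)$ to each variable, with $t(y)=t(x)+1$ for subformulas $x\in y$ and $t(y)=t(x)$ for subformulas $x=y$. NF consists of extensionality and comprehension for stratified formulas. Its axioms are themselves stratified sentences.

We use three standard facts about NF (Quine 1945; Specker 1953; Forster 1995):

- The natural numbers form an infinite linearly ordered set.
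- There is an ordered pair $\langle x,y\rangle$ of the same level as $x$ and $y$. Hence a map is a set whenever it has a stratified definition with argument and value at the same level.
- The Schröder–Bernstein theorem holds.

We write $f[x]$ for the image of $x$ under $f$. A *permutation in* $M$ is an element of $M$ that $M$ regards as a permutation of $V$.

**Definition 2** (Biset). A *biset* is a pair $\beta=(B,\bar B)$ of sets with $B\cup\bar B=V$. Its *overlap* is $B\cap\bar B$. A class $X$ *completes* $\beta$ if $V\setminus\bar B\subseteq X\subseteq B$. We write $(B,\bar B)\le_p(C,\bar C)$ if $C\subseteq B$ and $\bar C\subseteq\bar B$.

Intuitively, $B$ holds the objects that may belong to the approximated class, and $\bar B$ holds those that may fail to belong to it.

**Definition 3** (Test). A *test* is a formula $\varphi(x_1,\dots,x_r,X)$ with an additional unary predicate $X$, together with a stratification, such that:

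- all levels are at least $0$;
- $X$ is applied only to variables of level $0$;
- $X$ occurs only positively.

A test may quantify over members, non-members or arbitrary objects. It just cannot look inside the objects to which $X$ applies.

**Definition 4** (Valuation). The value $\varphi(\vec a)^\beta$ of a test in $\beta=(B,\bar B)$ is $\mathbf t$ if $\varphi(\vec a,V\setminus\bar B)$ holds, $\mathbf f$ if $\varphi(\vec a,B)$ fails, and $\mathbf u$ otherwise. We say that $\beta$ *resolves* $\varphi(\vec a)$ if the value is not $\mathbf u$.

**Proposition 1.** *The value is $\mathbf t$ iff $\varphi(\vec a,X)$ holds for all completions $X$ of $\beta$, and $\mathbf f$ iff it holds for none. If $\beta\le_p\beta'$ and $\beta$ resolves $\varphi(\vec a)$, then so does $\beta'$.*

*Proof.* Tests are monotone in $X$, and $V\setminus\bar B$ and $B$ are the least and the greatest completion. Every completion of $\beta'$ completes $\beta$. ∎

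A test $g(x,X)$ with $t(x)\ge1$ defines a monotone operator $\Gamma(X)=\{x:g(x,X)\}$, which sends sets to sets. The iterate $\Gamma^n$ is defined by a test $g^n$ in which $x$ has level $n\cdot t(x)$. To obtain $g^{n+1}$, raise the levels of $g^n$ by $t(x)$ and replace each $X(u)$ by $g(u,X)$, renaming bound variables. The *stages* of $\Gamma$ are the bisets
$$\beta^\Gamma_n=(\Gamma^n(V),\ V\setminus\Gamma^n(\emptyset)).$$

**Example 1.** By induction, $\mathrm{Win}_k$ and $\mathrm{Lose}_k$ are disjoint and increase with $k$. From $\mathrm{Win}_k$ the player to move can force a win in fewer than $k$ moves, and from $\mathrm{Lose}_k$ the opponent can.

Let $\Gamma(X)=b(\mathcal P(X))$, defined by the test $\exists y\in x\ \forall z\in y\ X(z)$. Then $\Gamma(\mathrm{Win}_k)=\mathrm{Win}_{k+2}$ and $\Gamma(V\setminus\mathrm{Lose}_k)=V\setminus\mathrm{Lose}_{k+2}$. Hence
$$\beta_n^\Gamma=(V\setminus\mathrm{Lose}_{2n},\ V\setminus\mathrm{Win}_{2n}).$$
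The overlap is never empty. Indeed, if $z_0=\emptyset$ and $z_{k+1}=\{z_k\}$, then $z_k\notin\mathrm{Win}_k\cup\mathrm{Lose}_k$ by induction.

A single biset will suffice for all our results.

**Definition 5** (Base biset). Let $Y=\{x:\emptyset\in x\text{ and }V\in x\}$. The *base biset* is $\beta^*=(V\setminus\mathcal P(Y),\ V\setminus Y)$.

This is a biset: every element of $Y$ has the member $\emptyset\notin Y$, so $Y\cap\mathcal P(Y)=\emptyset$. Note that $Y\subseteq\mathrm{Win}_2$, and hence $\mathcal P(Y)\subseteq\mathrm{Lose}_3$.

## 3 Construction of the Model

The construction has three ingredients: a way of twisting membership, a family of permutations that put the overlap in different places, and indiscernibles that choose among these places. We start with the twisting.

**Definition 6** (Twist). Let $M\models\mathrm{NF}$, let $\rho$ be a permutation in $M$, and let $\tau$ be an automorphism of $M$. The *twist* $M^{\rho,\tau}$ has the domain of $M$ and the membership relation
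$$x\mathrel\varepsilon y\iff M\models\tau^{-1}x\in\rho(y).$$
Put $\rho_\ell=\tau^\ell\rho$ for $\ell\in\mathbb Z$. These are permutations in $M$. The *unfolding* of the twist is the $\mathbb Z$-sorted structure $\mathcal T$ with a copy of $M$ at each level, where $x$ of level $\ell-1$ belongs to $y$ of level $\ell$ iff $M\models x\in\rho_\ell(y)$.

**Lemma 1.** *For every stratified formula or test $\varphi$, all $a_1,\dots,a_r$ and every class $X$,*
$$M^{\rho,\tau}\models\varphi(a_1,\dots,a_r,X)\iff\mathcal T\models\varphi(\tau^{t(x_1)}a_1,\dots,\tau^{t(x_r)}a_r,X).$$

*Proof.* Applying $\tau^\ell$ to the definition of $\varepsilon$ shows that $x\mathrel\varepsilon y$ iff $\tau^{\ell-1}x\in\rho_\ell(\tau^\ell y)$. The predicate $X$ is used only at level $0$, where $\tau^0$ is the identity. This settles the atomic formulas. The rest follows by induction, since each $\tau^\ell$ is a bijection. ∎

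**Proposition 2.** *The twist $M^{\rho,\tau}$ satisfies the same stratified sentences as $M$, and so it is a model of NF. If $M$ is an ω-model, so is the twist.*

*Proof.* We may assume that all levels are nonnegative. Define $\pi_0=\mathrm{id}$ and $\pi_\ell(y)=\pi_{\ell-1}[\rho_\ell(y)]$. By induction, each $\pi_\ell$ is a permutation in $M$. Moreover, $x\in\rho_\ell(y)$ iff $\pi_{\ell-1}(x)\in\pi_\ell(y)$. With Lemma 1, induction on stratified $\varphi$ gives
$$M^{\rho,\tau}\models\varphi(\vec a)\iff M\models\varphi\big(\pi_{t(x_1)}(\tau^{t(x_1)}a_1),\dots,\pi_{t(x_r)}(\tau^{t(x_r)}a_r)\big).$$
This proves the first claim. For the second, the formulas "$x$ is a natural number" and "$x$ is the set of all $k$-element sets" can all be stratified with $t(x)=2$. So the one map $a\mapsto\pi_2(\tau^2a)$ transfers all of them. ∎

Now fix $M\models\mathrm{NF}$ and a linear order $(A,<)$ in $M$ with infinitely many points. The natural numbers of $M$ will do.

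Working in $M$, call a set *large* if $V$ injects into it. We need the following observations.

- Any two large sets are in bijection, by Schröder–Bernstein.
- The columns $\{e\}\times V$ are large and pairwise disjoint. So a large set has two disjoint large subsets, and stays large when one point is removed.
- If $f$ injects $V$ into $x$, then $y\mapsto f[y]$ injects $V$ into $\mathcal P(x)$. So the power set of a large set is large.

Choose distinct $e_0,e_1,e_2$ whose columns contain neither $\emptyset$ nor $V$. Let $K=\{e_0\}\times V$. For $p\in A$ put
$$S_p^-=\{V\}\cup K\cup\big(\{e_1\}\times(\{q:q<p\}\times V)\big),$$
$$S_p^+=\{V\}\cup K\cup\big(\{e_1\}\times(\{q:q\le p\}\times V)\big).$$
Then
$$K\subseteq S_p^-\subseteq S_p^+,\qquad\text{and}\qquad S_p^+\subseteq S_q^-\ \text{ whenever }p<q.\tag{1}$$

**Lemma 2.** *For every $p\in A$ there is a permutation $\sigma_p$ in $M$ that fixes $\emptyset$ and $V$ and satisfies, for all $u$,*
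$$\sigma_p(u)\in Y\iff u\in S_p^-,\qquad\quad\sigma_p(u)\subseteq K\iff u\notin S_p^+.$$

*Proof.* Consider two partitions of $V\setminus\{\emptyset,V\}$ into three parts:
$$S_p^-\setminus\{V\},\qquad S_p^+\setminus S_p^-,\qquad V\setminus(S_p^+\cup\{\emptyset\});$$
$$Y\setminus\{V\},\qquad V\setminus(Y\cup\mathcal P(K)),\qquad\mathcal P(K)\setminus\{\emptyset\}.$$
The second is a partition because $\emptyset\notin K$.

The first three sets are large, since they include $K$, $\{e_1\}\times(\{p\}\times V)$ and $\{e_2\}\times V$ respectively. The set $\mathcal P(K)$ is large. It injects into $Y$ by $y\mapsto y\cup\{\emptyset,V\}$, and into $V\setminus(Y\cup\mathcal P(K))$ by $y\mapsto y\cup\{\emptyset\}$. So the last three sets are large too. Map corresponding parts bijectively onto each other, and fix $\emptyset$ and $V$. ∎

The last ingredient is classical. Let $\lambda_0=\beth_{(2^{\aleph_0})^+}$.

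**Lemma 3** (Ehrenfeucht and Mostowski 1956; Morley 1965). *Let $\mathfrak M$ be a structure with Skolem functions, let $E$ be an infinite well-ordered sequence of distinct tuples of a fixed length from $\mathfrak M$, and let $I$ be an infinite linear order. There is $\mathfrak M^*\equiv\mathfrak M$, generated by an order-indiscernible sequence $(c_i)_{i\in I}$, such that:*

1. *A formula true of all increasing $r$-term subsequences of $E$ is true of all increasing $r$-term subsequences of $(c_i)$.*
2. *Every automorphism of $I$ induces an automorphism of $\mathfrak M^*$.*

*If the language is countable and $E$ has length at least $\lambda_0$, we may also require that every element of $\mathfrak M^*$ has the same complete type as some element of $\mathfrak M$.*

For the last clause, one extracts indiscernibles whose finite increasing subsequences all have types realized in $E$, and takes their Skolem hull. See Tent and Ziegler (2012, Section 5.1 and Lemma 7.2.12).

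**Definition 7** (The model $N$). Expand $M$ by constants for $A$, $<$ and $K$, by the functions $p\mapsto S_p^-$, $p\mapsto S_p^+$ and $p\mapsto\sigma_p$, and by Skolem functions. The resulting language is countable. Apply Lemma 3 to an enumeration of $A$ and to $I=\mathbb Z$, using its last clause if $A$ has at least $\lambda_0$ points.

We obtain a structure $M^*$ generated by distinct indiscernibles $c_i\in A$, and an automorphism $\tau$ with $\tau c_i=c_{i+1}$. We define
$$N=(M^*)^{\rho,\tau},\qquad\text{where }\rho=\sigma_{c_0}.$$

Observe that (1) and Lemma 2 remain true in $M^*$, and that $\rho_\ell=\sigma_{c_\ell}$. So each level of the unfolding has its own indiscernible.

## 4 Properties of the Model

We first show that the base biset resolves every test whose arguments lie far enough above level $0$. Everything else follows from this. The proof rests on three facts:

- **Finite depth:** each element depends on finitely many indiscernibles.
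- **Location of the overlap:** the overlap of $\beta^*$ in $N$ lies between $S^-_{c_0}$ and $S^+_{c_0}$.
- **Invisibility:** a monotone property can separate $S_p^-$ from $S_p^+$ for at most one $p$.

**Definition 8** (Depth). The *depth* $d(a)$ of $a\in N$ is the least $d$ such that, for all $\ell\ge d$, the element $\tau^\ell a$ lies in the Skolem hull of $\{c_i:i\ge1\}$.

The depth exists, because $a$ is the value of a term in finitely many $c_i$, and $\tau$ raises their indices.

**Lemma 4.** *For every $u\in N$:*

1. *$N\models u\in Y$ iff $M^*\models u\in S^-_{c_0}$.*
2. *If $N\models u\not\subseteq Y$, then $M^*\models u\in S^+_{c_0}$.*

*Here $Y$ is given by its definition, evaluated in $N$.*

*Proof.* By Lemma 1 we may work in the unfolding, with $u$ at level $0$. Every $\rho_\ell$ fixes $\emptyset$ and $V$, so these are the empty and the universal object at every level. Hence an object $v$ of level $\ell$ satisfies the definition of $Y$ iff $\emptyset,V\in\rho_\ell(v)$. By Lemma 2, this means $v\in S^-_{c_\ell}$. The case $\ell=0$ is the first claim.

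If $u\notin S^+_{c_0}$, then $\rho_0(u)\subseteq K\subseteq S^-_{c_{-1}}$. By the case $\ell=-1$, all members of $u$ in the unfolding then satisfy the definition of $Y$. This is the contrapositive of the second claim. ∎

**Lemma 5.** *Let $\chi(W)$ be a formula of the language of $M^*$ with parameters from $\{c_i:i\ge1\}$. Suppose that in $M^*$, $\chi(W)$ and $W\subseteq W'$ imply $\chi(W')$. Then $\chi(S^+_{c_0})$ implies $\chi(S^-_{c_0})$.*

*Proof.* Otherwise $\chi(S^+_p)\wedge\neg\chi(S^-_p)$ holds for $p=c_0$. By indiscernibility it also holds for $p=c_{-1}$. List these two distinct points of $A$ as $p<q$. Then $\chi(S_p^+)$ holds, and $S_p^+\subseteq S_q^-$ by (1). So $\chi(S_q^-)$ holds, a contradiction. ∎

**Theorem 1.** *Let $\varphi(x_1,\dots,x_r,X)$ be a test, and let $a_1,\dots,a_r\in N$ satisfy $d(a_j)\le t(x_j)$ for all $j$. Then, in $N$, the base biset resolves $\varphi(\vec a)$.*

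*Proof.* Assume $N\models\varphi(\vec a,V\setminus\mathcal P(Y))$. We must show $N\models\varphi(\vec a,Y)$.

Obtain $\chi(W)$ from $\varphi$ by the following replacements:

- each $u\in v$ becomes $u\in\sigma_{c_{t(v)}}(v)$;
- each $X(u)$ becomes $u\in W$;
- each $x_j$ becomes $\tau^{t(x_j)}a_j$.

By Lemma 1, $M^*\models\chi(W)$ iff $N\models\varphi(\vec a,X)$ for the class $X=\{u:M^*\models u\in W\}$.

All levels in $\varphi$ are nonnegative, so $t(v)\ge1$ in every subformula $u\in v$. By the assumption on depths, each $\tau^{t(x_j)}a_j$ is the value of a term in indiscernibles of positive index. So $\chi$ needs parameters only from $\{c_i:i\ge1\}$. It is monotone because $X$ occurs positively.

Our assumption, Lemma 4(2) and monotonicity give $\chi(S^+_{c_0})$. Lemma 5 gives $\chi(S^-_{c_0})$. By Lemma 4(1), this says $N\models\varphi(\vec a,Y)$. ∎

Consequently, once the stages of an operator have reached the base biset, they eventually classify every set.

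**Theorem 2.** *Let $\Gamma$ be defined by a test $g(x,X)$ with $t(x)\ge1$. Suppose that $\beta^*\le_p\beta^\Gamma_k$ in $N$ for some $k$. Then every $a\in N$ lies outside the overlap of some $\beta_n^\Gamma$. Consequently, $\bigcup_n\Gamma^n(\emptyset)$ is the only class fixed by $\Gamma$.*

*Proof.* Let $n\ge d(a)$. By Theorem 1, $\beta^*$ resolves $g^n(a)$. By Proposition 1, so does $\beta_k^\Gamma$. Thus $a\in\Gamma^{n+k}(\emptyset)$ or $a\notin\Gamma^{n+k}(V)$.

It follows that $\bigcup_n\Gamma^n(\emptyset)=\bigcap_n\Gamma^n(V)$. A monotone operator has a fixed class, and every fixed class lies between these two. ∎

We can now answer the questions from the introduction. As a first-order sentence, ∈-determinacy reads
$$\forall W\,\forall L\ \big(b(L)\subseteq W\wedge\mathcal P(W)\subseteq L\ \rightarrow\ W\cup L=V\big).\tag{Det}$$
The *∈-determinacy scheme* allows $W$ and $L$ to be classes defined by arbitrary, possibly unstratified, formulas with parameters.

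**Theorem 3.** *For every model $M$ of NF, the model $N$ satisfies NF and has the following properties.*

1. *(Stratified theory) $N$ and $M$ satisfy the same stratified sentences.*
2. *(Determinacy) Every set belongs to $\mathrm{Win}_k\cup\mathrm{Lose}_k$ for some $k$. In particular, (Det) and the ∈-determinacy scheme hold.*
3. *(Dichotomy) For every $a$ there is $k$ such that the $k$-fold union $\bigcup^k a$ is $\emptyset$ or $V$.*
4. *(Well-founded part) The well-founded sets form a copy of $(V_\omega,\in)$, and each of them is finite.*
5. *(Transitive sets) Every transitive set other than $V$ is well-founded, hence finite. The only solution of $x=\mathcal P(x)$ is $V$.*
6. *(Transitive closure) Every set has a least transitive superset.*
7. *(Natural numbers) If $M$ is an ω-model and $A$ has at least $\lambda_0$ points, then $N$ is an ω-model.*

*Proof.*

(1) This follows from $M^*\equiv M$ and Proposition 2.

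(2) Let $\Gamma$ be the operator of Example 1. Since $Y\subseteq\mathrm{Win}_4$ and $\mathcal P(Y)\subseteq\mathrm{Lose}_4$, we have $\beta^*\le_p\beta_2^\Gamma$. So Theorem 2 gives the first claim. If classes $W,L$ satisfy the hypothesis of (Det), then $\mathrm{Win}_k\subseteq W$ and $\mathrm{Lose}_k\subseteq L$ by induction on $k$. Hence $W\cup L=V$.

(3) Let $n\ge d(a)$ and $c=\bigcup^n a$. The statement "some member of $\bigcup^n x$ satisfies $X$" is a test with $t(x)=n+1$. By Theorem 1, either $c$ meets $Y$ or $c\subseteq\mathcal P(Y)$.

In the first case $V\in\bigcup c$, so $\bigcup^2c=V$. In the second case $\bigcup c\subseteq Y$. Then either $\bigcup c=\emptyset$, or $\bigcup c$ meets $Y$ and $\bigcup^3c=V$.

(4) Let $H_0=\emptyset$ and $H_{k+1}=\mathcal P(H_k)$ in $N$. The model is extensional, and every finite class is a set. So, by induction, the members of $H_k$ form a copy of $V_k$. Their union $H$ is a class that is closed under taking members and is isomorphic to $V_\omega$. If $\mathcal P(F)\subseteq F$, then $H_k\subseteq F$ for all $k$. So all elements of $H$ are well-founded.

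Now let $a\notin H$. If $\bigcup^ka=\emptyset$, then $a\subseteq H_k$ and $a\in H$. So by (3), $\bigcup^ka=V$ for some $k$. There is therefore a chain $a=a_0\ni a_1\ni\dots\ni a_{k+1}=V$. Every element of $D=\{a_0,\dots,a_{k+1}\}$ has a member in $D$, because $V\in V$. Hence $F=V\setminus D$ satisfies $\mathcal P(F)\subseteq F$ and omits $a$. So $a$ is not well-founded.

(5) A transitive $x$ includes every $\bigcup^kx$. By the proof of (4), either $x\in H$ or $x=V$. If $x=\mathcal P(x)$, then $x$ is transitive and $x\in x$, so $x\notin H$.

(6) If $a\in H$, take the copy of its transitive closure in $V_\omega$. Otherwise some $\bigcup^ka$ is $V$, and $V$ is the only transitive superset of $a$.

(7) By the last clause of Lemma 3, $M^*$ is an ω-model. Apply Proposition 2. ∎

Let $\mathrm{NF}^+$ be NF together with the ∈-determinacy scheme and the sentences "every well-founded set is finite", "every transitive set other than $V$ is well-founded" and "every set has a transitive closure".

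**Corollary 1.** *$\mathrm{NF}^+$ is conservative over NF for stratified sentences. Hence no consistent extension of NF by stratified axioms refutes ∈-determinacy or proves that there is an infinite well-founded set.*

*Proof.* By Theorem 3, every stratified theory that is consistent with NF is consistent with $\mathrm{NF}^+$. ∎

Rosser's Axiom of Counting says that $\{m:m<n\}$ has $n$ elements for every natural number $n$ of the model. It is unstratified, so Corollary 1 does not cover it. To cover it we use the following result of Holmes and Wilshaw (2015), given by their main construction together with their section "There are α-models for every α". *For every ordinal $\alpha$, some model of NF contains a well-ordering whose order type in the metatheory is $\alpha$.*

**Corollary 2.** *$\mathrm{NF}^+$ has an ω-model. In particular, NF with the Axiom of Counting is consistent with ∈-determinacy and does not prove that there is an infinite well-founded set.*

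*Proof.* Take such a model $M$ for $\alpha=\lambda_0$, and let $(A,<)$ be the well-ordering. The cardinals of $\{q:q<p\}$, for $p$ below the $\omega$-th point of $A$, form a set of $M$ by stratified comprehension. This set consists exactly of the standard natural numbers, so it contains $0$ and is closed under successor. Hence $M$ is an ω-model, and Theorem 3(7) applies. Counting holds of each standard number, and so it holds in every ω-model. ∎

## 5 Permutations and Universal-Existential Sentences

The *permutation models* of $M$ are the twists $M^\sigma=M^{\sigma,\mathrm{id}}$, for permutations $\sigma$ in $M$. The usual way to show an unstratified sentence consistent is to prove in NF that some permutation model satisfies it. One may wonder whether our automorphism was really needed. We show that it was.

This also bears on the second part of a conjecture stated by Dawar, Forster and McKenzie (2017, Section 1). It says that permutation methods establish the consistency and independence of the unstratified $\forall^*\exists^*$ sentences. This can only be meant for sentences that NF does not decide. Consider
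$$\forall x\,\forall y\,\forall z\,\exists u\,\exists v\ \big(x\in x\wedge x\in y\wedge z\notin y\ \rightarrow\ u\in v\wedge v\in y\wedge u\notin y\big).\tag{Tr}$$
It says that no transitive set other than $V$ has a self-membered element. By Theorem 3(4) and (5), it holds in $N$.

Write $M\preceq_sM'$ if $M$ is a substructure of $M'$ and the two agree on all stratified formulas with parameters in $M$. The usual proof of the elementary chain theorem shows that the union of a $\preceq_s$-chain is a $\preceq_s$-extension of each member.

**Definition 9.** A permutation $\sigma$ in $M$ is *spoiled* in $M$ if there are $x,y,z,W,L,a$ such that, in $M^\sigma$:

1. $x\in x$, $x\in y$, $z\notin y$, and $y$ is transitive;
2. $b(L)\subseteq W$, $\mathcal P(W)\subseteq L$, and $a\notin W\cup L$.

Translate these conditions into statements about $M$. Each becomes a stratified formula once the different occurrences of each parameter, including $\sigma$, are treated as different variables. So a spoiled permutation stays spoiled in every $\preceq_s$-extension.

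**Lemma 6.** *For every $M\models\mathrm{NF}$ and every permutation $\sigma$ in $M$, there is $M'\succeq_sM$ in which $\sigma$ is spoiled.*

*Proof.* In $M^\sigma$, form the triples $(\nu_k,\mathrm{Win}_k,\mathrm{Lose}_k)$, where $\nu_k$ is the $k$-th von Neumann numeral. For $k<l$, the following hold in $M^\sigma$:

- $\nu_k\in\nu_l$, $\nu_k\subseteq\nu_l$, $\nu_k\notin\nu_k$, and $\nu_k$ is transitive;
- $b(\mathrm{Lose}_k)\subseteq\mathrm{Win}_l$ and $\mathcal P(\mathrm{Win}_k)\subseteq\mathrm{Lose}_l$;
- $\mathrm{Win}_k\cup\mathrm{Lose}_k\ne V$, by Example 1.

Apply Lemma 3 to these triples, with constants for all elements of $M$, and with $I$ consisting of two consecutive copies of $\mathbb Z$. Shift the first copy up by one and the second down by one. This gives an elementary extension $M^*$ of $M$ and an automorphism $\tau$ that fixes $M$ pointwise.

Let $(\nu,W,L)$ be a triple from the first copy, and let $\mu$ be the first entry of a triple from the second. In $(M^*)^\sigma$, of which $\tau$ is also an automorphism, we have
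$$\nu\in\tau\nu,\quad\nu\in\tau\mu,\quad\tau\mu\subseteq\mu,\quad\mu\notin\mu,\quad\mu\text{ is transitive},$$
$$b(L)\subseteq\tau W,\quad\mathcal P(W)\subseteq\tau L,\quad W\cup L\neq V.$$

Put $M'=(M^*)^{\mathrm{id},\tau}$. By Lemma 1, $M\preceq_sM'$. By the same lemma and $\tau\sigma=\sigma$, the element $\sigma$ denotes the same function in $M'$ as in $M^*$. So membership in $(M')^\sigma$ is the relation $u\mathrel\varepsilon v$ given by $(M^*)^\sigma\models u\in\tau v$. We check Definition 9, computing in $(M^*)^\sigma$.

For (1), take $x=\nu$, $y=\mu$ and $z=\tau\mu$. The first three conditions are immediate. If $u\mathrel\varepsilon v\mathrel\varepsilon\mu$, then $u\in\tau v\in\tau^2\mu\subseteq\tau\mu$. Since $\tau\mu$ is transitive, $u\mathrel\varepsilon\mu$.

For (2), suppose $u\mathrel\varepsilon v$ and $u\mathrel\varepsilon L$. Then $\tau v\in b(\tau L)\subseteq\tau^2W$, so $v\mathrel\varepsilon W$. Suppose next that every $u\mathrel\varepsilon v$ satisfies $u\mathrel\varepsilon W$. Then $\tau v\in\mathcal P(\tau W)\subseteq\tau^2L$, so $v\mathrel\varepsilon L$. Finally, take any $a\notin\tau W\cup\tau L$. ∎

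**Theorem 4.** *Every model of NF has a $\preceq_s$-extension none of whose permutation models satisfies (Det) or (Tr).*

*Proof.* Starting from a model $M_0$, iterate Lemma 6 transfinitely, taking unions at limits. This gives $M_1\succeq_sM_0$ in which every permutation in $M_0$ is spoiled. Repeat to obtain $M_2,M_3,\dots$, and take the union. Being a permutation is a stratified property, so every permutation in the union is a permutation in some $M_k$. It is spoiled in $M_{k+1}$, and hence in the union. ∎

**Corollary 3.** *Both (Det) and the $\forall^*\exists^*$ sentence (Tr) are independent of NF. For neither of them does NF prove that some permutation model satisfies it.*

*Proof.* Both hold in $N$. Both fail in all permutation models of the model from Theorem 4, including the one given by the identity. ∎

**Remark 1.** Corollary 3 refutes the conjecture in its usual reading, where permutations are sets of the model. It does not address a wider reading that admits external permutations of elementary extensions. Our model $N$ is of that wider kind.

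## 6 Related Work

The ∈-game, its ranks and the principle of ∈-determinacy are due to Forster (1995; 2001), who also gave natural models of the principle outside NF. He observed that *symmetric* sets, which are invariant under all permutations acting sufficiently far below them, have determined games and are well-founded only if they have finite rank. That observation suggested Theorem 1. However, not all sets need be symmetric, and a given stratified theory may exclude this. Lemma 5 replaces symmetry by indiscernibility, which is available over every model.

Permutation models go back to Rieger and Bernays. Scott (1962) and Henson (1973) developed them for NF, and the maps $\pi_\ell$ in Proposition 2 are the standard device of that theory. Boffa and Pétry (1993) studied self-membered sets, and Forster (2006) related the well-founded sets of permutation models to the arithmetic of NF.

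The closest earlier result that we recall on well-founded sets is a permutation of Holmes that removes all infinite *transitive* well-founded sets. We have not been able to check its exact statement, and nothing here depends on it. Such a result leaves our second question open, since NF does not supply transitive closures. Theorem 3 removes all infinite well-founded sets, and also all infinite transitive sets other than $V$.

Twisting membership by an automorphism is familiar from the models of NFU due to Jensen (1969) and Boffa (1988). Jensen also used the Erdős–Rado theorem to obtain ω-models. Körner (1994) applied indiscernibles to NF and combined them with permutation models. As far as we know, the new feature of Definition 7 is that the permutation is itself moved by the automorphism, so that each level has its own indiscernible permutation.

From Cramer, Pollaci and Bogaerts (2023) we took the vocabulary of Section 2: the covering pair of a positive and a negative record, its overlap as the measure of incompleteness, and the precision-monotone valuation that resolves at sufficient depth. In their setting the required depth depends on the formula. In ours it depends on the set, and the model has to be built so that it is finite. Colourings that record both members and non-members also occur in Dawar, Forster and McKenzie (2017), where they serve to decide stratified sentences.

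## 7 Conclusion

We showed that NF is consistent with ∈-determinacy and does not prove that there is an infinite well-founded set.

First, we approximated unstratified classes from both sides by bisets. Second, we constructed models in which one fixed biset resolves every sufficiently deep test (Theorem 1). In these models all ∈-games are determined, the well-founded part is $V_\omega$, and transitive closures exist (Theorem 3). This costs nothing in stratified consequences and is compatible with standard natural numbers. Finally, we showed that ordinary permutation models cannot establish ∈-determinacy, nor every consistent $\forall^*\exists^*$ sentence (Theorem 4).

Two questions remain. Theorem 4 does not say whether a permutation model can always remove the infinite well-founded sets. We also do not know whether $\mathrm{NF}^+$ is compatible with unstratified axioms stronger than Counting, such as the assertion that every Cantorian set is strongly Cantorian.
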